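\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[boxruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ho}{\mathcal{H}_0}
\newcommand{\X}{\mathbf{X}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\D}{\mathcal{D}_{\mathrm{MMD}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Knockoff Machines with Finite-Sample Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
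This paper studies what a small value of the deep knockoff loss $J$ guarantees, and how small the loss can be made. For statistics computed from the empirical moments of $n$ observations, perturbed at noise level $\tau$, and for responses that depend smoothly on the features, we bound the excess false discovery rate by a quantity with leading term of order $\sqrt{nJ}/\tau$. Neither the perturbation nor the smoothness can be dropped. For an arbitrary compactly supported feature distribution, a one-pass algorithm with a minimization oracle turns $N$ unlabeled samples into a machine whose expected population loss is at most $45/N$, and whose expected decorrelation cost exceeds that of the best exact knockoffs by at most $20/\sqrt N$. This pair of rates is optimal. Moreover, any nontrivial machine trained on $N=o(n)$ separate samples can lose control of the false discovery rate. In contrast, knockoffs fitted directly to the design matrix attain $J=o(1/n)$ at asymptotically no extra cost, and need no unlabeled data.
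\end{abstract}

\section{Introduction}
\subsection{Motivation}

Model-X knockoffs \cite{cfjl} control the false discovery rate in variable selection, provided that the features and their knockoffs are exactly exchangeable. When the distribution of the features is unknown, Romano, Sesia and Cand\`es \cite{rsc} propose to learn a knockoff sampler, or \emph{machine}, by minimizing a kernel measure $J$ of the failure of exchangeability. Their Theorem~1 states that $J\ge0$, with equality if and only if the knockoffs are valid. Their Theorem~2 states that, under regularity assumptions, stochastic gradient descent makes the gradient of the training loss small on average.

These results leave a gap. A machine trained on finitely many samples will generally have positive loss, and the first theorem then gives no guarantee. The second does not imply that the loss is small, even on the training set. Neither rules out the trivial copy $\tilde X=X$, which has zero loss and no power.

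\subsection{Our contribution}

We first make Theorem~1 of \cite{rsc} quantitative. Theorem~\ref{thm:fdr} shows that $J$ controls every swap, with the best constant, and gives a finite-sample bound on the false discovery rate for random and for fixed designs. The bound is useful when $J\ll1/n$. One would like such a bound for all statistics and all responses, but Proposition~\ref{prop:limits} shows that none exists. It also shows that the scale $1/n$ is correct.

We then ask how to reach this scale without collapsing to the trivial copy. Theorem~\ref{thm:train} gives a training algorithm whose guarantee is global, concerns the population loss, and has constants free of the dimension and of the distribution. Theorem~\ref{thm:lower} gives matching lower bounds. Together they show that, for a machine trained on separate data, $N\gg n$ samples suffice and $N\ll n$ do not.

Finally, Theorem~\ref{thm:fit} shows that this obstacle disappears if the knockoffs are optimized on the same rows that are used for selection. This is a partial answer to the question, raised in \cite[Sections 7 and 8]{rsc}, of why overfitted knockoffs tend to remain valid. All proofs are in Appendix~\ref{app}.

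\subsection{Related work}

Barber, Cand\`es and Samworth \cite{bcs} bound the false discovery rate of approximate knockoffs, for arbitrary statistics, in terms of log-likelihood ratios. A small kernel loss does not control those ratios. Fan, Gao and Lv \cite{ark} obtain asymptotic control when the knockoffs can be coupled closely to exact ones. The work closest to Theorem~\ref{thm:fdr} is that of Fan, Gao, Lv and Xu \cite{fglx}. They prove asymptotic control for second-order knockoffs and particular two-moment statistics, and leave higher moments open. Our bound is non-asymptotic and allows moments of any order and any feature distribution. It requires a perturbed statistic and a smooth response, so it does not contain the results just cited. Exact knockoffs can be built from the design alone under a Gaussian linear model for the response \cite{bc}, or under a parametric model for the features \cite{hj}. The estimation of a different knockoff loss is studied in \cite{masud}. We know of no earlier minimax rate for learning a knockoff machine.

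Several ideas in the proofs come from elsewhere. Kernel discrepancies \cite{gretton} are combined with group averaging in \cite{chiu}. Theorem~\ref{thm:fdr} uses Lindeberg's method \cite{chatterjee}, and noise has been added to knockoff statistics before for the sake of privacy \cite{px}. The training algorithm is related to approachability \cite{blackwell}, kernel herding \cite{herding} and primal-dual methods for stochastic constraints \cite{ynw}. For general online convex problems without a Slater point, \cite{yll} obtains square-root rates up to a logarithm; here the availability of the trivial copy lets us avoid such a factor. It is known that discarding or moving a few sample points can greatly reduce discrepancy \cite{dfgr,sv1,sv2}; see also \cite{dm}. Theorem~\ref{thm:fit} rests on a Hilbert space version of this principle, which we prove using offset symmetrization \cite{lrs} and iterated rounding \cite{bf}.

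\section{Model-X knockoffs}\label{sec:setup}

The features take values in a product $\cX=\cX_1\times\dots\times\cX_p$ of compact subsets of $\R$, and their law $P_X$ is otherwise arbitrary. For $z=(x,\tilde x)\in\cX^2$ and $S\subseteq[p]=\{1,\dots,p\}$, let $z_S$ be obtained by exchanging $x_j$ and $\tilde x_j$ for all $j\in S$. If $Z$ has law $\pi$, then $\pi_S$ denotes the law of $Z_S$. A machine is a Markov kernel that draws $\tilde X\in\cX$ given $X$. It is \emph{valid} if the law $\pi$ of $(X,\tilde X)$ satisfies $\pi_S=\pi$ for every $S$.

Fix a continuous positive semidefinite kernel $k$ on $\cX^2$ such that $k(z,z)\le1$ and $k(z_S,z'_S)=k(z,z')$ for all $S$. Gaussian kernels, normalized polynomial kernels and their mixtures all qualify. Let $\cF$ be the reproducing kernel Hilbert space, $\phi(z)=k(z,\cdot)$, $\mu_\pi=\int\phi\,d\pi$, and $\D(\pi,\pi')=\|\mu_\pi-\mu_{\pi'}\|^2$. The loss is
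\begin{equation}\label{eq:J}
J(\pi)=\D(\pi,\pi_{[p]})+2^{-p}\sum_{S\subseteq[p]}\D(\pi,\pi_S).
\end{equation}
This is the expectation $\E[J_{\mathrm{MMD}}]$ that appears in Theorem~1 of \cite{rsc}.

The swaps act on $\cF$ through unitary maps $U_S\phi(z)=\phi(z_S)$. Their average $\Pi$ is the orthogonal projection onto the invariant functions. Put $g(z)=(I-\Pi)\phi(z)$. Then
\begin{equation}\label{eq:g}
\|g(z)\|\le1,\qquad g(x,x)=0,\qquad \int g\,d\pi=0\ \text{ if $\pi$ is valid}.
\end{equation}
For any $\mu\in\cF$, the average of $\|\mu-U_S\mu\|^2$ over $S$ is $2\|(I-\Pi)\mu\|^2$. Each term is at most $4\|(I-\Pi)\mu\|^2$, because $(I-U_S)\Pi=0$. Hence
\begin{equation}\label{eq:equiv}
2\Big\|\int g\,d\pi\Big\|^2\le J(\pi)\le6\Big\|\int g\,d\pi\Big\|^2,
\qquad \max_S\D(\pi,\pi_S)\le4\Big\|\int g\,d\pi\Big\|^2 .
\end{equation}

To penalize resemblance between $X$ and $\tilde X$, fix a continuous cost $c:\cX^2\to[0,1]$ and set
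\[
C(\pi)=\int c\,d\pi,\qquad C^*=\inf\{C(\pi):\pi\text{ is the law of a valid machine for }P_X\}.
\]
For standardized features, an affine rescaling of $\sum_jx_j\tilde x_j$ gives the usual decorrelation criterion. The value $C^*$ is the best that an oracle who knows $P_X$ can achieve with exact knockoffs.

The response is drawn from a Markov kernel $Q(dy\mid x)$ defined on all of $\cX$, independently of $\tilde X$ given $X$. The null set $\Ho$ consists of the $j$ such that $Q(\cdot\mid x)$ does not depend on $x_j$. For a suitable version of $Q$, this agrees with the conditional independence definition whenever $P_X$ has a positive density with respect to a product measure. Given $W\in\R^p$, the knockoff filter selects $\{j:W_j\ge\hat t\}$, where $\hat t$ is the smallest nonzero $t\in\{|W_1|,\dots,|W_p|\}$ such that
\[
1+|\{j:W_j\le-t\}|\le q\,|\{j:W_j\ge t\}|.
\]
It selects nothing if there is no such $t$. We use the following result of \cite{bc,cfjl}: \emph{if the law of $W$ is unchanged by flipping the signs of any subset of the null coordinates, then $\FDR\le q$.}

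\section{Robustness}
\subsection{Perturbed moment statistics}

Let $\psi(z,y)\in\R^m$ satisfy $\psi(z_S,y)=O_S\psi(z,y)$ for some orthogonal matrices $O_S$. Given rows $Z^i=(X^i,\tilde X^i)$ and responses $Y^i$, we consider
\begin{equation}\label{eq:T}
W=w(T),\qquad T=\frac1{\sqrt n}\sum_{i=1}^n\psi(Z^i,Y^i)+\tau\zeta,
\end{equation}
where $\zeta\sim\mathcal N(0,I_m)$ is independent of the data. The map $w$ may be any measurable function with the flip-sign property: $w_j(O_St)$ equals $-w_j(t)$ for $j\in S$, and $w_j(t)$ otherwise. The sampling fluctuations of $T$ are typically of order one, so a small $\tau$ is small even in comparison with them.

For example, take $\psi(z,y)=(zz^\top,yz)$. Project the perturbed Gram matrix onto the positive semidefinite cone, fit the elastic net with a fixed penalty, and let $W_j=|\hat\beta_j|-|\hat\beta_{j+p}|$. Basis expansions and interactions can be included in the same way.

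We treat two settings. In the \emph{random design}, the pairs $(Z^i,Y^i)$ are i.i.d.\ and $\pi$ is the law of $Z^i$. In the \emph{fixed design}, the $Z^i$ are deterministic, $\pi$ is their empirical distribution, and the $Y^i$ are independent. Define
\[
M_r(z)=\int\psi(z,y)^{\otimes r}\,Q(dy\mid x),
\]
and assume that $\sup_z\int\|\psi(z,y)\|^3Q(dy\mid x)$ is finite. In the random design, let $\kappa$ be this supremum and let $\Gamma=M_2$. In the fixed design, define $\kappa$ and $\Gamma$ in the same way with $\psi-M_1$ in place of $\psi$.

Tensors carry the Euclidean norm of their entries. For a bounded vector- or tensor-valued function $M$ on $\cX^2$, put
\[
\|M\|_k=\sup_{\|a\|=1}\|\ip aM\|_\cF,\qquad
\omega_M(t)=\inf_{M':\,\|M'\|_k<\infty}\Big\{t\|M'\|_k+2\sup_z\|M(z)-M'(z)\|\Big\}.
\]
Thus $\omega_M(t)\le t\|M\|_k$ when the coordinates of $M$ lie in $\cF$. For a Gaussian kernel, $\cF$ is dense in the continuous functions, so $\omega_M(t)\to0$ as $t\to0$ for every continuous $M$.

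\subsection{False discovery rate of an approximate machine}

The next result converts any value of the loss into an error bound.

\begin{theorem}\label{thm:fdr}
Let $J=J(\pi)$ and $\tau>0$.
\begin{enumerate}
\item[(a)] $\max_S\D(\pi,\pi_S)\le2J$. For $p\ge2$, the constant $2$ cannot be lowered in general.
\item[(b)] In both designs, the knockoff filter applied to \eqref{eq:T} satisfies
\begin{equation}\label{eq:fdr}
\FDR\le q+\frac{\sqrt n\,\omega_{M_1}(\sqrt J)}{2\tau}+\frac{\omega_\Gamma(\sqrt J)}{2\tau^2}+\frac{\kappa}{\tau^3\sqrt n}.
\end{equation}
\item[(c)] In the random design, suppose that $\|\psi\|\le B\le\tau\sqrt n$ and $\|M_r\|_k\le B^r$ for all $r\ge1$. Then
\[
\FDR\le q+\frac{B\sqrt{nJ}}{\tau}.
\]
\end{enumerate}
\end{theorem}

For a characteristic kernel, part (a) at $J=0$ recovers the nontrivial implication in Theorem~1 of \cite{rsc}. In (b) and (c), the dimensions $p$ and $m$ enter only through the displayed norms and moments.

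In the elastic net example, suppose that $Y$ is a polynomial of degree $\ell\ge1$ in $X$, plus independent noise with a finite third moment. Then $\|M_1\|_k$ and $\|\Gamma\|_k$ are finite once $k$ includes a component proportional to $(1+z^\top z')^{2\ell+2}$. If $\cX$ is finite and $k$ is Gaussian, all norms on $\cF$ are equivalent. A constant $B$ with $\|\psi\|\le B$ and $\|M_r\|_k\le B^r$ then exists for every bounded $\psi$, whatever the law of the response.

Sometimes the noise in the response can replace the perturbation. Suppose that the design is fixed, $Y^i\sim\mathcal N(f(X^i),\sigma^2)$ and $\psi(z,y)=y\varphi(z)$. If $\sigma^2\int\varphi\varphi^\top d\pi\succeq\tau^2I$, then \eqref{eq:fdr} holds for the \emph{unperturbed} statistic, and without its last term. This is verified at the end of the proof.

\subsection{What the loss cannot guarantee}

The restrictions in Theorem~\ref{thm:fdr} cannot simply be removed. Take $\cX=[0,1]^p$, and let $k$ be a finite mixture of Gaussian and normalized polynomial kernels.

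\begin{proposition}\label{prop:limits}
The following hold in the random design.
\begin{enumerate}
\item[(a)] Let $p=\lceil1/q\rceil$, $\psi(z,y)=z$, and let $Y$ be independent of $X$. There are $P_X$ and $w$ with the following property. For each $\epsilon>0$ there is $K$ such that, for all $n$ and $0<\tau\le\sqrt n/K$, some machine has $\sqrt{nJ}\le K\tau$ and $\FDR\ge1-\epsilon$. For $\tau=0$, there are machines with arbitrarily small $J$ and $\FDR=1$.
\item[(b)] Let $p=\lceil1/q\rceil+1$ and $\tau=1$. There are a bounded $\psi$ and a map $w$ such that, for any positive sequence $\epsilon_n$, some sequence of data distributions and machines has $J\le\epsilon_n$ and $\FDR\to1$.
\end{enumerate}
\end{proposition}

Part (a) shows that $\sqrt{nJ}/\tau$ is the relevant ratio even for the simplest response. Part (b) shows that some regularity of the response is needed however small the loss is.

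\section{Optimal knockoff machines}
\subsection{Overview}

Algorithm~\ref{alg} passes once through the training data. It records the accumulated asymmetry $G_t$, and chooses each knockoff by weighing its cost against its alignment with that asymmetry. The price of asymmetry is inversely proportional to a remaining budget $b_t$. Since the trivial copy adds no asymmetry and costs at most one, the budget is never exhausted. Measurable minimizers exist by compactness and continuity.

\begin{algorithm}[ht]
\KwIn{Training samples $X^1,\dots,X^N$.}
Set $\eta=18\sqrt N$, \ $G_0=0$, \ $b_0=N+\eta$\;
\For{$t=1,\dots,N$}{
Define $f_t(x)\in\argmin_{\tilde x\in\cX}\big\{c(x,\tilde x)+\frac{2\eta}{b_{t-1}}\ip{G_{t-1}}{g(x,\tilde x)}\big\}$\;
Set $Z^t=(X^t,f_t(X^t))$\;
Update $b_t=b_{t-1}+1-2\ip{G_{t-1}}{g(Z^t)}$ and $G_t=G_{t-1}+g(Z^t)$\;
}
\KwOut{The machine $\tilde X=f_V(X)$, with $V$ uniform on $\{1,\dots,N\}$ and redrawn for each input.}
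\caption{Training a knockoff machine with a budget for asymmetry}\label{alg}
\end{algorithm}

\subsection{Analysis of the optimization algorithm}

Let $\hat\pi$ be the law of $(X,\tilde X)$ for a new $X\sim P_X$, conditional on the trained machine.

\begin{theorem}\label{thm:train}
For every $p$, $P_X$, $k$, $c$ and $N$, Algorithm~\ref{alg} run on independent samples from $P_X$ satisfies
\[
\E J(\hat\pi)\le\frac{45}N,\qquad \E C(\hat\pi)\le C^*+\frac{20}{\sqrt N}.
\]
\end{theorem}

Apply this machine to $n$ new rows. Under the assumptions of Theorem~\ref{thm:fdr}(c), conditioning on the training data and using Jensen's inequality gives
\begin{equation}\label{eq:end}
\FDR\le q+\frac{7B}\tau\sqrt{\frac nN}.
\end{equation}
Since $\omega_M$ is concave and nondecreasing, \eqref{eq:fdr} likewise holds with $7/\sqrt N$ in place of $\sqrt J$.

\subsection{Lower bounds}

These rates cannot be improved, even for independent binary features. Let $\cX=\{0,1\}^p$, let $k$ be Gaussian, and let $c(x,\tilde x)$ be the fraction of coordinates in which $x$ and $\tilde x$ agree. For $\theta\in[-\frac14,\frac14]^p$, let $P_\theta$ have independent Bernoulli$(\frac12+\theta_j)$ coordinates. The trivial copy has cost $1$, while $C^*\le\frac12$.

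A training rule is any map, possibly randomized, from $N$ samples to a machine. Call it \emph{$\beta$-nontrivial} if $\PP_\theta(C(\hat\pi)\le\frac34)\ge\beta>0$ for all $\theta$. By Markov's inequality, Algorithm~\ref{alg} has this property for any $\beta<\frac13$ once $N$ is large.

\begin{theorem}\label{thm:lower}
In this setting the following hold, with positive constants $a=a(p,k,\beta)$ and $a'=a'(p,k,K)$.
\begin{enumerate}
\item[(a)] Every $\beta$-nontrivial rule has $\sup_\theta\E_\theta J(\hat\pi)\ge a/N$.
\item[(b)] For each $K>0$ and all large $N$, every rule with $\sup_\theta\E_\theta J(\hat\pi)\le K/N$ has $\E_\theta C(\hat\pi)\ge C^*+a'/\sqrt N$ at $\theta=0$.
\item[(c)] Let $p\ge8/q$ be fixed, $\tau\le1$ and $N/n\to0$. For every sequence of $\beta$-nontrivial rules, there are parameters $\theta_n$ and statistics \eqref{eq:T}, with $\psi(z,y)=z$ and $Y$ independent of $X$, such that the filter applied to $n$ new rows has $\liminf\FDR\ge\beta$.
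\end{enumerate}
\end{theorem}

Part (c) concerns the false discovery rate itself. Hence the role of $n/N$ in \eqref{eq:end} is not an artifact of measuring validity by $J$.

\subsection{Implementation details}

Algorithm~\ref{alg} only uses the inner products $\ip{g(z)}{g(z')}=k(z,z')-2^{-p}\sum_Sk(z,z'_S)$. A Gaussian kernel is a product of factors $k_j$ over the pairs $(x_j,\tilde x_j)$, so the average over all swaps equals
\[
\prod_{j=1}^p\frac{k_j((x_j,\tilde x_j),(x'_j,\tilde x'_j))+k_j((x_j,\tilde x_j),(\tilde x'_j,x'_j))}2
\]
and takes $O(p)$ operations.

The minimization defining $f_t$ is generally nonconvex, and we do not claim that it can be done in polynomial time. However, the proof of the loss bound only uses that $f_t(x)$ scores no worse than $\tilde x=x$. That bound therefore survives if $f_t(x)$ is the best of a few candidates, one of which is $x$. If each minimization is also accurate to within $\alpha$, the cost bound increases by at most $\alpha$.

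\section{Overfitted knockoffs}

Suppose now that only the design $\X=(X^1,\dots,X^n)$ is available. Let $\pi_n$ be the empirical distribution of the rows $(X^i,\tilde X^i)$. Without looking at the responses, choose
\begin{equation}\label{eq:fit}
\tilde\X\in\argmin_{\tilde\X\in\cX^n}\Big\{C(\pi_n)+\gamma\sqrt{J(\pi_n)}\Big\}.
\end{equation}
This is an idealized overfitted machine, free to optimize every row of its output. To use \eqref{eq:fdr}, we need $J(\pi_n)=o(1/n)$. Even exact model-X knockoffs have $\E J(\pi_n)\ge2\E\|g(Z)\|^2/n$, by \eqref{eq:equiv}. So the fitted knockoffs must be better balanced than those of the oracle. The next result shows that this costs almost nothing. Define
\[
\rho_d=\inf_{\dim\cV\le d}\ \sup_{z}\ \dist(\phi(z),\cV)^2,
\]
where $\cV$ ranges over subspaces of $\cF$. Since $\phi(\cX^2)$ is compact, $\rho_d\to0$.

\begin{theorem}\label{thm:fit}
For every design and every $\gamma>0$, a solution of \eqref{eq:fit} has $J(\pi_n)\le\gamma^{-2}$. If the rows of $\X$ are independent samples from $P_X$, then for every integer $d\ge1$,
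\[
\E C(\pi_n)\le C^*+10\sqrt{\frac{\gamma d}n}+13\gamma\sqrt{\frac{\rho_d}n}.
\]
\end{theorem}

\begin{corollary}\label{cor}
Fix $\cX$, $k$, $\psi$ and $Q$, with $\|M_1\|_k$ and $\|\Gamma\|_k$ finite in the fixed design. There are sequences $\gamma_n$ and $\tau_n\to0$, depending only on $\cX$ and $k$, such that the knockoffs \eqref{eq:fit} satisfy
\[
\sup_{\X\in\cX^n}\sup_w\ \FDR\le q+o(1),\qquad \sup_{P_X}\ \{\E C(\pi_n)-C^*\}\le o(1).
\]
If $k$ is a finite mixture of Gaussian and polynomial kernels, then $\gamma_n=n^{3/4}$ and $\tau_n=n^{-1/8}$ make the two error terms $O(n^{-1/8})$ and $O(n^{-1/8}\log^pn)$, respectively.
\end{corollary}

The error guarantee holds conditionally on any design, with no model for the features and no unlabeled data. The quantity $J(\pi_n)$ is also observable. It can be inserted in \eqref{eq:fdr} for any knockoff matrix built without the responses, including one produced by a neural network.

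\section{Discussion}
\subsection{Summary}

For smooth responses and perturbed moment statistics, the deep knockoff loss certifies approximate control of the false discovery rate once it is small compared with $1/n$. In the worst case, a nontrivial machine trained on separate data reaches this level if and only if the training set is much larger than the labeled one. Knockoffs fitted to the design reach it with no additional data. In both cases the cost is asymptotically no worse than that of the best exact construction.

\subsection{Future work}

Our results do not show that gradient descent on a given network finds a machine of this quality. It would be useful to identify kernels and costs for which the minimizations in Algorithm~\ref{alg} and in \eqref{eq:fit} are tractable. The cost $C$ is only a proxy for power, and minimizing correlation can be a poor choice \cite{sj}; the theorems allow other costs, but do not say which is best. Finally, we do not claim that the exponents in Corollary~\ref{cor} are optimal, and we have not evaluated the procedures numerically.

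\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:fdr}]
The inequality in (a) follows from \eqref{eq:equiv}. For sharpness, take a Gaussian kernel, $x=(1,1,0,\dots,0)$ and $z=(x,0)$, and let $\pi$ be uniform on $z$ and $z_{\{1,2\}}$. Then $\pi_S=\pi$ if $|S\cap\{1,2\}|$ is even, and $\pi_S=\pi_{\{1\}}\ne\pi$ otherwise. Thus $\D(\pi,\pi_{\{1\}})=2J>0$.

\emph{Symmetrization.} Let $\pi^\circ$ be the average of $\pi_S$ over $S\subseteq\Ho$. Then $\mu_{\pi^\circ}$ is the orthogonal projection of $\mu_\pi$ onto a subspace that contains the range of $\Pi$. By \eqref{eq:equiv}, $\|\mu_\pi-\mu_{\pi^\circ}\|\le\sqrt{J/2}$. Write $\Delta(M)=\|\int M\,d(\pi-\pi^\circ)\|$. The reproducing property gives the first inequality below, and the splitting $M=M'+(M-M')$ then gives the second:
\begin{equation}\label{eq:Delta}
\Delta(M)\le\|M\|_k\sqrt{J/2}\quad\text{if }\|M\|_k<\infty,\qquad\qquad\Delta(M)\le\omega_M(\sqrt J).
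\end{equation}

\emph{Smoothing.} Let $h(t)\in[0,1]$ be the false discovery proportion of the filter applied to $w(t)$, and let $F(t)=\E h(t+\tau\zeta)$. Then $\FDR=\E F(n^{-1/2}\sum_i\psi(Z^i,Y^i))$. Differentiating the Gaussian density gives, for $r\ge1$,
\[
\nabla^rF(t)=\tau^{-r}\,\E\big[(h(t+\tau\zeta)-\tfrac12)H_r(\zeta)\big],
\]
where $H_r$ is the Hermite tensor of order $r$. Since $\E\ip{H_r(\zeta)}A^2\le r!\|A\|^2$ for every tensor $A$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:deriv}
\|\nabla^rF(t)\|\le\frac{\sqrt{r!}}{2\tau^r}.
\end{equation}

\emph{Random design.} Suppose first that the rows are drawn from $\pi^\circ$ and the responses from $Q$. A swap of null coordinates preserves both $\pi^\circ$ and $Q(\cdot\mid x)$. So $O_ST$ has the same law as $T$ for $S\subseteq\Ho$, and $\FDR\le q$.

Now replace these pairs, one at a time, by pairs generated from $\pi$ and $Q$. At each replacement, expand $F$ to order $\ell$ around the normalized sum of the other $n-1$ terms. By \eqref{eq:deriv}, the total change is at most
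\begin{equation}\label{eq:taylor}
\frac n2\sum_{r=1}^\ell\frac{\Delta(M_r)}{\sqrt{r!}\,(\tau\sqrt n)^r}
+\frac{n\,\sup_z\int\|\psi(z,y)\|^{\ell+1}Q(dy\mid x)}{\sqrt{(\ell+1)!}\,(\tau\sqrt n)^{\ell+1}}.
\end{equation}
Taking $\ell=2$ and using \eqref{eq:Delta} proves (b). Under the assumptions of (c), the last term of \eqref{eq:taylor} vanishes as $\ell\to\infty$. The first is at most $\frac{B\sqrt{nJ}}{2\sqrt2\,\tau}\sum_{r\ge1}(r!)^{-1/2}$, and the series is less than $2.5$. This proves (c).

\emph{Fixed design.} Replace each centered vector $\psi(Z^i,Y^i)-M_1(Z^i)$ in turn by an independent $\mathcal N(0,\Gamma(Z^i))$ vector. The third absolute moment of the latter is at most $(3(\tr\Gamma(Z^i))^2)^{3/4}\le3^{3/4}\kappa$. The first two moments agree, so by \eqref{eq:deriv} the total change in $\E F$ is at most
\[
\frac{\sqrt6}{12}(1+3^{3/4})\frac\kappa{\tau^3\sqrt n}\le\frac\kappa{\tau^3\sqrt n}.
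\]
The argument of $F$ now has law $\mathcal N(\sqrt n\int M_1d\pi,\int\Gamma d\pi)$. Interpolate its mean and covariance linearly to those obtained with $\pi^\circ$ in place of $\pi$. Along a Gaussian path with mean $a_s$ and covariance $\Sigma_s$,
\[
\frac{d}{ds}\E F=\ip{\E\nabla F}{\dot a_s}+\frac12\ip{\E\nabla^2F}{\dot\Sigma_s}.
\]
So the interpolation changes $\E F$ by at most $\sqrt n\,\Delta(M_1)/(2\tau)+\Delta(\Gamma)/(2\sqrt2\,\tau^2)$.

For $S\subseteq\Ho$ we have $M_1(z_S)=O_SM_1(z)$ and $\Gamma(z_S)=O_S\Gamma(z)O_S^\top$. The final Gaussian law is therefore invariant under these $O_S$, and it gives $\E F\le q$. Together with \eqref{eq:Delta}, this proves (b).

For the Gaussian response discussed after the theorem, the unperturbed sum is already Gaussian. Its covariance dominates $\tau^2I$. So does the symmetrized covariance, which is an average of orthogonal conjugates of it. Subtract $\tau^2I$ from both and apply only the interpolation step.
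\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
(a) Let $X$ be uniform on $[\frac12,1]^p$, let $\tilde X_j=X_j-\delta$ with $0<\delta\le\frac12$, and put $W_j=T_j-T_{j+p}$. The map $\phi$ is Lipschitz, say with constant $L$, so $J\le4pL^2\delta^2$. The $W_j$ are independent $\mathcal N(\sqrt n\delta,2\tau^2)$ variables. If all of them are positive, the filter selects every variable, and every selection is false. This always happens when $\tau=0$. For $\tau>0$ and $\delta=s\tau/\sqrt n$, it happens with probability $\Phi(s/\sqrt2)^p$, where $\Phi$ is the standard normal distribution function. Choose $s$ to make this at least $1-\epsilon$, and take $K=2s\max(1,L\sqrt p)$.

(b) Let $X_1$ be uniform on $[0,1]$. Let $Y=(Y_2,\dots,Y_p)$, where $Y_j$ is the binary digit of $X_1$ in position $L+j$. For $j\ge2$, obtain $X_j$ by flipping $Y_j$ independently with probability $\frac14$. All these variables are null. Let $\tilde X_1=X_1$, and let the other knockoffs be independent fair bits.

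As $L\to\infty$, the law $\pi$ converges weakly to the law under which $X_1=\tilde X_1$ is uniform and all other coordinates are independent fair bits, independent of $X_1$. This limit is invariant under swaps, so $J\to0$. Choose $L=L_n$ with $J\le\epsilon_n$.

Let $\psi$ have coordinates $(2y_j-1)x_j$ and $(2y_j-1)\tilde x_j$ for $j\ge2$. Let $W_j$ be the difference of the two corresponding coordinates of $T$, and let $W_1=0$. For $j\ge2$, $W_j$ has mean $\sqrt n/4$ and variance bounded uniformly in $L$. Thus, with probability tending to one, the filter selects exactly the null variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:train}]
Write $g_t=g(Z^t)$, $c_t=c(Z^t)$, $u_t=2\ip{G_{t-1}}{g_t}$ and $v_t=\eta u_t/b_{t-1}$. Let $\E_{t-1}$ denote expectation given the first $t-1$ samples.

\emph{The budget.} We claim that $b_t\ge\eta$ for all $t$. This holds for $t=0$; assume it for $t-1$. Comparing $f_t(X^t)$ with the trivial copy and using \eqref{eq:g} gives $c_t+v_t\le1$. Hence $v_t\le1$, and
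\[
b_t=b_{t-1}+1-u_t\ge(1-1/\eta)\,b_{t-1}+1\ge\eta .
\]
Next, $b_t+\|G_t\|^2$ increases by $1+\|g_t\|^2\le2$ at step $t$, so it never exceeds $3N+\eta$. Therefore
\begin{equation}\label{eq:budget}
\|G_t\|^2\le3N,\qquad b_N\le3b_0 .
\end{equation}

\emph{The loss.} By the definition of the output,
\[
N\int g\,d\hat\pi=\sum_t\E_{t-1}g_t=G_N-\sum_t(g_t-\E_{t-1}g_t).
\]
The last sum has orthogonal terms, so its second moment is at most $N$. By \eqref{eq:equiv} and \eqref{eq:budget}, $\E J(\hat\pi)\le6(\sqrt3+1)^2/N\le45/N$.

\emph{The cost.} Put $\delta_t=\eta/b_{t-1}\le1$ and $y_t=b_t/b_{t-1}-1=(1-u_t)/b_{t-1}$. By \eqref{eq:budget} and the choice of $\eta$,
\[
|y_t|\le\frac{1+2\sqrt{3N}}{b_{t-1}}\le\frac{\delta_t}4 .
\]
Also $-\eta y_t=v_t-\delta_t\le1$, so $\eta|y_t|\le2-v_t+\delta_t$. Since $-\log(1+y)\le-y+y^2$ for $|y|\le\frac14$,
\begin{align*}
c_t-\eta\log\frac{b_t}{b_{t-1}}
&\le c_t+v_t-\delta_t+\frac{\delta_t}4(2-v_t+\delta_t)\\
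&=\Big(1-\frac{\delta_t}4\Big)(c_t+v_t)+\frac{\delta_t}4(c_t+\delta_t-2)
\le\Big(1-\frac{\delta_t}4\Big)(c_t+v_t).
\end{align*}
The quantity $c_t+v_t$ is the minimum that defines $f_t(X^t)$. Compare it with a draw from any valid machine, with law $\pi$. By \eqref{eq:g},
\[
\E_{t-1}(c_t+v_t)\le C(\pi)+2\delta_t\Big\langle G_{t-1},\int g\,d\pi\Big\rangle=C(\pi).
\]
The factor $1-\delta_t/4\in[0,1]$ is determined by the past, and $C^*\ge0$. Thus $\E[c_t-\eta\log(b_t/b_{t-1})]\le C^*$. Summing over $t$ and using \eqref{eq:budget},
\[
N\,\E C(\hat\pi)=\sum_t\E c_t\le NC^*+\eta\log3\le NC^*+20\sqrt N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Under $\hat\pi$, let $\alpha_j=\PP(\tilde X_j=0\mid X_j=1)$ and $\alpha'_j=\PP(\tilde X_j=1\mid X_j=0)$. These are functions of the machine and of $\theta_{-j}$ only. Moreover,
\begin{equation}\label{eq:A}
A_j:=\int(x_j-\tilde x_j)\,d\hat\pi=\frac{\alpha_j-\alpha'_j}2+\theta_j(\alpha_j+\alpha'_j).
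\end{equation}
The function $x_j-\tilde x_j$ lies in $\cF$, because the domain is finite and $k$ is strictly positive definite. It is annihilated by $\Pi$. So \eqref{eq:equiv} gives $J(\hat\pi)\ge a_0\max_jA_j^2$ for some $a_0=a_0(p,k)>0$.

Draw $\theta$ uniformly from $[-\frac14,\frac14]^p$. For $r>0$, let $E_j=\{\alpha_j+\alpha'_j\ge\frac18,\ |A_j|\le r\}$. Condition on $\theta_{-j}$, on the other columns of the training matrix, and on the internal randomness of the rule. For each value of column $j$, \eqref{eq:A} shows that $E_j$ confines $\theta_j$ to an interval of length at most $16r$. Hence
\[
\PP(E_j)\le32r\sum_{l=0}^N\ \sup_{s\in[1/4,3/4]}\PP(\mathrm{Bin}(N,s)=l)\le K_0r\sqrt N
\]
for an absolute constant $K_0$, since these binomial probabilities are uniformly $O(N^{-1/2})$.

If $C(\hat\pi)\le\frac34$, the probabilities $\hat\pi(x_j\ne\tilde x_j)$ average at least $\frac14$, so at least $p/8$ of them are at least $\frac18$. Each is bounded by $\alpha_j+\alpha'_j$. Consequently, for any $\beta$-nontrivial rule and any $r$, there is $\theta$ such that
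\begin{equation}\label{eq:anti}
\PP_\theta\big(|A_j|>r\text{ for at least }p/8\text{ indices }j\big)\ge\beta-K_0pr\sqrt N .
\end{equation}
Taking $r=\beta/(2K_0p\sqrt N)$ gives $\E_\theta J(\hat\pi)\ge a_0r^2\beta/2$, which proves (a).

For (c), choose $r$ with $r\sqrt N\to0$ and $r\sqrt n\to\infty$, and take $\theta$ from \eqref{eq:anti}. With $m_j=\frac12+\theta_j$, let
\[
W_j=|T_{j+p}-\sqrt n\,m_j|-|T_j-\sqrt n\,m_j|.
\]
This has the flip-sign property. Let $D$ be the largest absolute deviation of a coordinate of $T$ from its mean given the machine. Then $\E D^2\le2p(\frac14+\tau^2)$ and $W_j\ge\sqrt n|A_j|-2D$. Suppose that the event in \eqref{eq:anti} occurs and that $D<r\sqrt n/4$. At $t=r\sqrt n/2$, no $W_j$ is at most $-t$, and at least $1/q$ of them are at least $t$. The filter then makes selections, all of them false. This has probability at least $\beta-o(1)$.

For (b), note that $C^*=0$ at $\theta=0$, since $\tilde X_j=1-X_j$ is valid there. Let $L^2=2K/a_0$ and $\delta=L/\sqrt N$, with $N$ large enough that $\delta\le\frac14$. Put $\theta'=(\delta,0,\dots,0)$ and
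\[
E=\{1-(\alpha_1+\alpha'_1)/2\le\delta/4\}.
\]
This is the same event under $0$ and under $\theta'$. On $E$ we have $|\alpha_1-\alpha_1'|\le\delta/2$ and $\alpha_1+\alpha_1'\ge\frac32$, so \eqref{eq:A} gives $A_1\ge\delta$ at $\theta'$. Therefore $\PP_{\theta'}(E)\le K/(a_0L^2)=\frac12$. The likelihood ratio of the training sample has second moment $(1+4\delta^2)^N\le e^{4L^2}$ under $\PP_0$. By Cauchy--Schwarz, $\PP_0(E^c)\ge e^{-4L^2}/4$. On $E^c$ the cost at $\theta=0$ is at least $\delta/(4p)$. Hence $\E_0C(\hat\pi)\ge Le^{-4L^2}/(16p\sqrt N)$.
\end{proof}

The proof of Theorem~\ref{thm:fit} uses the following lemma.

\begin{lemma}\label{lem:thin}
Let $g_1,\dots,g_n$ be i.i.d.\ mean-zero vectors in the unit ball of a separable Hilbert space. Suppose that $\E\dist(g_1,\cV)^2\le\rho$ for a subspace $\cV$ of dimension at most $d$, where $d\ge1$. Then for all $\lambda>0$ and $\epsilon\in(0,1]$,
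\[
\E\min_{A\subseteq[n]}\Big\{n-|A|+\lambda\Big\|\sum_{i\in A}g_i\Big\|\Big\}\le2\epsilon n+5\lambda\Big(\frac d\epsilon+\sqrt{n\rho}\Big).
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\sum_ig_i\otimes g_i$, and let $s_1\ge\dots\ge s_n$ be the eigenvalues of the Gram matrix of the $g_i$. The nonzero ones are those of $\Lambda$. For $\nu>0$, the operator $\min(1,\Lambda/\nu)$ is dominated both by $I$ and by $\Lambda/\nu$. Taking its trace separately over $\cV$ and $\cV^\perp$ gives
\begin{equation}\label{eq:trace}
\E\sum_l\min(1,s_l/\nu)\le d+n\rho/\nu .
\end{equation}

\emph{Fractional weights.} Write $u_i=\ip h{g_i}$. By the minimax theorem on the span of the $g_i$,
\[
R:=\min_{y\in[-\epsilon,\epsilon]^n}\Big\|\sum_i(1-y_i)g_i\Big\|
=\sup_{\|h\|\le1}\sum_i(u_i-\epsilon|u_i|)\le\sup_{\|h\|\le1}\sum_i(u_i-\epsilon u_i^2).
\]
Let $\chi(u)=u-\epsilon u^2/2$, and let $u'_i$ be computed from an independent copy of the sample. Since $\chi(u'_i)+\epsilon u_i'^2/2=u_i'$ has mean zero, Jensen's inequality gives
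\[
\E R\le\E\sup_{\|h\|\le1}\sum_i\Big[\chi(u_i)-\chi(u'_i)-\frac\epsilon2(u_i^2+u_i'^2)\Big]
\le2\,\E\sup_{\|h\|\le1}\sum_i\Big[e_i\chi(u_i)-\frac\epsilon2u_i^2\Big].
\]
Here the $e_i$ are independent random signs, introduced by exchanging $g_i$ with its copy.

The function $\chi$ is $2$-Lipschitz on $[-1,1]$, so each $e_i\chi(u_i)$ may in turn be replaced by $2e_iu_i$ without decreasing the expectation. Indeed, let $\Psi(h)$ collect all other terms. The average over $e_i$ equals
\[
\tfrac12\sup_{h,h'}\big\{\chi(u_i(h))-\chi(u_i(h'))+\Psi(h)+\Psi(h')\big\}.
\]
Bound the difference by $2|u_i(h)-u_i(h')|$, and drop the absolute value using the symmetry between $h$ and $h'$.

Now add $\epsilon\nu(1-\|h\|^2)/2\ge0$ inside the supremum, and then remove the constraint on $h$. This gives
\[
\E R\le\epsilon\nu+2\,\E\sup_h\Big[2\Big\langle h,\sum_ie_ig_i\Big\rangle-\frac\epsilon2\ip h{(\Lambda+\nu I)h}\Big]
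=\epsilon\nu+\frac4\epsilon\,\E\tr\big[\Lambda(\Lambda+\nu I)^{-1}\big].
\]
By \eqref{eq:trace}, this is at most $\epsilon\nu+4(d+n\rho/\nu)/\epsilon$. Taking the infimum over $\nu$ yields $\E R\le4d/\epsilon+4\sqrt{n\rho}$. For a minimizing $y$, the weights $w_i=(1-y_i)/(1+\epsilon)$ lie in $[0,1]$, are at least $1-2\epsilon$, and satisfy $\|\sum_iw_ig_i\|\le R$.

\emph{Rounding.} Condition on the $g_i$ and start from $w$. Suppose that the current vector has exactly $l\ge1$ coordinates in $(0,1)$. There is a unit vector $v$ supported on them with
\[
\Big\|\sum_iv_ig_i\Big\|^2\le a_l:=\min(1,s_l).
\]
This holds because the least eigenvalue of an $l\times l$ principal submatrix of the Gram matrix is at most $s_l$, by interlacing, and at most any diagonal entry. Move by $t_lv$, where $t_l$ is random with mean zero and takes the two extreme values that keep the vector in $[0,1]^n$. At least one more coordinate becomes $0$ or $1$. Set $t_l=0$ for the values of $l$ that are skipped. The process is a martingale, and it ends at the indicator of a set $A$ with $\E|A|=\sum_iw_i\ge(1-2\epsilon)n$.

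Consider the sum of $x(1-x)$ over the current coordinates $x$. A step lowers it by $t_l^2$ in expectation, and it is at most $l/4$ once at most $l$ coordinates are fractional. Hence $\sum_{j\le l}\E t_j^2\le l/4$. The $a_l$ are nonincreasing. Setting $a_{n+1}=0$, orthogonality of the increments and summation by parts give
\[
\E\Big\|\sum_{i\in A}g_i-\sum_iw_ig_i\Big\|^2\le\sum_la_l\,\E t_l^2\le\sum_l(a_l-a_{l+1})\frac l4=\frac14\sum_la_l .
\]
Averaging over the $g_i$ and using \eqref{eq:trace} with $\nu=1$, the expected norm of the rounding error is at most $\frac12\sqrt{d+n\rho}\le\frac12(d+\sqrt{n\rho})$. The minimum over subsets is at most the average over this random $A$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fit}]
The choice $\tilde\X=\X$ gives objective value at most $1$ in \eqref{eq:fit}. Since $C\ge0$, any minimizer has $\gamma\sqrt{J(\pi_n)}\le1$.

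For the second claim, take a valid machine with law $\pi$ and apply it independently to the rows, obtaining $Z^1,\dots,Z^n$. The vectors $g_i=g(Z^i)$ are i.i.d.\ with mean zero. They satisfy the hypothesis of Lemma~\ref{lem:thin} for any $\rho>\rho_d$, since $\dist(g(z),(I-\Pi)\cV)\le\dist(\phi(z),\cV)$.

Given $A\subseteq[n]$, keep these knockoffs for $i\in A$ and use the trivial copy in the other rows. By \eqref{eq:g} and \eqref{eq:equiv}, the objective value of this matrix is at most
\[
\frac1n\sum_{i=1}^nc(Z^i)+\frac1n\Big(n-|A|+\sqrt6\,\gamma\Big\|\sum_{i\in A}g_i\Big\|\Big).
\]
This bounds the cost of the minimizer, for every $A$. Apply the lemma with $\lambda=\sqrt6\gamma$, and take the infimum over $\pi$ and $\rho$:
\[
\E C(\pi_n)\le C^*+2\epsilon+5\sqrt6\,\gamma\Big(\frac d{\epsilon n}+\sqrt{\frac{\rho_d}n}\Big).
\]
The choice $\epsilon=\frac52\sqrt{\gamma d/n}$ gives the claim. If this value exceeds $1$, the claim is immediate from $C\le1$.
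\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The knockoffs depend only on $\X$, so Theorem~\ref{thm:fdr}(b) applies in the fixed design with $\sqrt J\le1/\gamma_n$:
\begin{equation}\label{eq:last}
\FDR\le q+\frac{\|M_1\|_k\sqrt n}{2\gamma_n\tau_n}+\frac{\|\Gamma\|_k}{2\gamma_n\tau_n^2}+\frac\kappa{\tau_n^3\sqrt n}.
\end{equation}
Take $d=\lceil n^{1/4}\rceil$ and $L_n=\min(n^{1/8},\rho_d^{-1/4})$, so that $L_n\to\infty$. With $\gamma_n=L_n\sqrt n$ and $\tau_n=L_n^{-1/2}$, all error terms in \eqref{eq:last} and in Theorem~\ref{thm:fit} tend to zero.

A Gaussian kernel with bandwidth $\xi$ has a feature map with coordinates
\[
e^{-\|z\|^2/(2\xi^2)}\frac{z^\alpha}{\xi^{|\alpha|}\sqrt{\alpha!}},\qquad\alpha\in\{0,1,2,\dots\}^{2p}.
\]
The sum of their squares over $|\alpha|>L$ is the probability that a Poisson variable with mean $\|z\|^2/\xi^2$ exceeds $L$. This is at most $e^{\|z\|^2/\xi^2}2^{-L}$. At most $(L+1)^{2p}$ coordinates remain, and polynomial kernels have finite rank. Thus $\rho_d\le1/n$ for some $d=O(\log^{2p}n)$. Substituting this $d$, $\gamma_n=n^{3/4}$ and $\tau_n=n^{-1/8}$ gives the stated rates.
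\end{proof}

\end{document}
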